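\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\CMSO}{\mathsf{CMSO}}
\newcommand{\edge}{\mathsf{edge}}
\newcommand{\xb}{\bar{x}}
\newcommand{\yb}{\bar{y}}
\newcommand{\zb}{\bar{z}}
\newcommand{\ub}{\bar{u}}
\newcommand{\vb}{\bar{v}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{VC density in tree-like graphs by a Sauer--Shelah recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paszke and Pilipczuk proved that on graphs of bounded cliquewidth, a fixed $\CMSO_1$-formula $\varphi(\xb,\yb)$ defines only $\Oh(|A|^{|\yb|})$ different relations on any non-empty vertex set $A$, and that the same holds for $\CMSO_2$-formulas on graphs of bounded treewidth.
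We give a short proof of both statements, starting from the definitions of the two width parameters.
Its core is a one-paragraph induction: changing at most $m$ constants in a read-once term with $n$ inputs over a finite set $Q$ yields at most $(Ln)^m$ different functions, where $L$ is the number of binary operations on $Q$.
\end{abstract}

\section{Introduction}

\paragraph*{VC dimension and VC density.}
A basic way to measure the complexity of a set system is to count the different intersections that its members have with a set of $n$ points.
By the Sauer--Shelah Lemma~\cite{Sauer,Shelah}, there are $\Oh(n^d)$ of them when the VC dimension is $d$.
The true exponent of growth is called the \emph{VC density}. It can be far smaller than $d$, so determining it takes a direct counting argument.

\paragraph*{Set systems defined by formulas.}
Consider a graph $G$ and a \emph{partitioned formula} $\varphi(\xb,\yb)$, that is, a formula whose free vertex variables are split into object variables $\xb$ and parameters $\yb$.
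Each choice of parameters defines a set of tuples of vertices. Restricting these sets to $A\subseteq V(G)$ gives the family
\[
 S^\varphi(G)[A]=\bigl\{\ \{\ub\in A^{\xb}\colon G\models\varphi(\ub,\vb)\}\ \colon\ \vb\in V(G)^{\yb}\ \bigr\}.
\]
Grohe and Tur\'an~\cite{GT} used tree automata to bound the VC dimension of such families for monadic second-order formulas on graphs of bounded cliquewidth.
Paszke and Pilipczuk then obtained the following bound on their VC density.

\begin{theorem}[\cite{PP}]\label{thm:main}
Suppose that a graph class $\Cc$ and a partitioned formula $\varphi(\xb,\yb)$ satisfy one of the two conditions below:
\begin{itemize}[nosep]
 \item[(i)] the cliquewidth of graphs in $\Cc$ is bounded and $\varphi$ belongs to $\CMSO_1$;
 \item[(ii)] the treewidth of graphs in $\Cc$ is bounded and $\varphi$ belongs to $\CMSO_2$.
\end{itemize}
Then, for some $c\in\N$, all $G\in\Cc$ and all non-empty $A\subseteq V(G)$ satisfy
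\[
 |S^\varphi(G)[A]|\leq c\cdot|A|^{|\yb|}.
\]
\end{theorem}

The formula $\bigvee_i (x=y_i)$ shows that the exponent is optimal.
The paper~\cite{PP} also derives complementary lower bounds for classes of unbounded width from known grid theorems; we do not revisit those.
For first-order formulas, the VC density is at most $|\yb|$ also on nowhere dense classes~\cite{PST} and on classes of bounded twin-width~\cite{GPPT}.

The only direct proof of Theorem~\ref{thm:main} that we know is the original one.
It first treats labelled trees. There it closes $A$ under least common ancestors, contracts the tree onto this closure, labels the contracted tree by families of state transformations, and builds a second automaton that simulates the first one on these labels. The bound comes from counting the labellings.
It is transferred to graphs through the description of cliquewidth by $\MSO$-transductions, backwards translation of formulas, and a bound on the cliquewidth of incidence graphs.

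\paragraph*{Our contribution.}
We give a simpler proof of Theorem~\ref{thm:main}.
The idea is to forget the object variables. We feed \emph{arbitrary} states into a tree automaton at the $n$ leaves belonging to $A$, and count the functions from these states to the state at the root.
This more general problem keeps its form when a subtree is replaced by a single leaf, so it can be solved by induction.
Cut off a subtree containing exactly two elements of $A$. Either none of the $m$ parameters lies in it, or it uses up a parameter and computes one of a constant number $L$ of binary operations. This gives the recurrence
\[
 f(n,m)\leq f(n-1,m)+L\cdot f(n-1,m-1),
\]
and hence $f(n,m)\leq(Ln)^m$; see Lemma~\ref{lem:count}.
The closure of $A$, the contracted tree, its alphabet and the second automaton all become unnecessary.
Moreover, the induction allows a different transition function at every node.
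So the graph need not be encoded in a labelled tree, and no transductions are used.

The new argument is in Section~\ref{sec:upper}. Section~\ref{sec:prelims} contains two standard facts, with proofs, so that nothing rests on a cited result.

Several ideas come from earlier work.
The use of automata is from~\cite{GT}. The observation that each parameter disturbs only one part of the tree is from~\cite{PP}, and unrolling our induction would produce parts similar to the ones constructed there.
The recurrence is a weighted form of the one in the usual proof of the Sauer--Shelah Lemma.
Counting the functions obtained by varying the constants in a formula is Nechiporuk's method~\cite{Nec}. There all constants may change, and the bound is $2^{\Oh(n)}$.

\section{Preliminaries}\label{sec:prelims}

\subsection{MSO on graphs}

Graphs are finite, simple and non-empty. They may be equipped with unary predicates, called \emph{colours}.
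Formulas of $\CMSO_1$ quantify over vertices and vertex sets, and can test equality, membership, adjacency, colours, and conditions $|X|\equiv r \pmod p$.
Formulas of $\CMSO_2$ can also quantify over edges and edge sets, and test incidence.

The \emph{incidence graph} $I(G)$ has vertex set $V(G)\cup E(G)$, with every edge of $G$ adjacent to its two ends, and has a colour marking $V(G)$.
A $\CMSO_2$-formula about $G$ can thus be read as a $\CMSO_1$-formula about $I(G)$.

A tuple $\ub\in V(G)^{\xb}$ is a function from variables to vertices, so $\ub^{-1}(w)$ is the set of variables whose value is $w$.

\subsection{Width parameters}

A \emph{binary tree} is a finite rooted tree in which every inner node has a left and a right child.
We handle cliquewidth and treewidth together through the following notion, which underlies the parameter known as module-width~\cite{Rao}.

\begin{definition}
A \emph{layout} of a graph $G$ is a binary tree whose leaves are the vertices of $G$.
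For a node $t$, let $V_t$ be the set of leaves of the subtree rooted at $t$.
Partition $V_t$ into \emph{$t$-classes} by grouping the vertices that have the same neighbours outside $V_t$.
The \emph{width} of the layout is the maximum, over all nodes $t$, of the number of $t$-classes.
\end{definition}

\begin{lemma}\label{lem:layout}
If $G$ has cliquewidth at most $k$, then $G$ has a layout of width at most $k$.
If $G$ has treewidth less than $k$, then $I(G)$ has a layout of width at most $k+2^k$.
\end{lemma}

\begin{proof}
Cliquewidth at most $k$ means that $G$ is built from single vertices with labels in $\{1,\ldots,k\}$ by taking disjoint unions of two graphs, changing all labels $i$ to $j$, and adding all edges between two distinct labels.
Suppress the unary operations in the tree of this construction.
Two vertices that share a label at a node $t$ are treated alike by all later operations, and only later operations create edges leaving $V_t$.
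So these vertices lie in the same $t$-class.

For the second claim, take a rooted tree decomposition of $G$ with bags $\beta_t$ of size at most $k$.
Represent each vertex and each edge of $G$ by a new leaf, whose bag consists of that vertex or of the ends of that edge, and attach it to an original node whose bag contains this set.
Delete the subtrees containing no new leaf, split nodes with more than two children by copying their bags, and suppress nodes with one child.
The result is both a tree decomposition of $G$ and a layout of $I(G)$.
If $v$ is an end of $e$ and exactly one of the leaves $v,e$ lies in $V_t$, then $t$ is on the path between them, so $v\in\beta_t$.
Hence for each element of $V_t\setminus\beta_t$, its neighbours outside $V_t$ form a subset of $\beta_t$. There are therefore at most $k+2^k$ different $t$-classes.
\end{proof}

\subsection{MSO and tree automata}

Each of our automata works on one fixed tree, and its transitions may vary from node to node.

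\begin{definition}
Let $T$ be a layout and $\zb$ a finite set of variables.
An \emph{automaton on $T$} consists of a finite set $Q$ of states, a set $F\subseteq Q$, a map $\lambda_w\colon 2^{\zb}\to Q$ for every leaf $w$, and an operation $\delta_t\colon Q^2\to Q$ for every inner node $t$.
Given a valuation of $\zb$, a leaf $w$ receives the state $\lambda_w(Z)$, where $Z$ is the set of variables whose value equals or contains $w$.
An inner node $t$ receives the value of $\delta_t$ on the states of its children.
The valuation is \emph{accepted} if the root receives a state in $F$.
\end{definition}

The next lemma is a form of Courcelle's theorem~\cite{Cou,CMR}, and its proof is the classical translation of formulas into automata~\cite{TW,CE}.

\begin{lemma}\label{lem:automaton}
For every $\CMSO_1$-formula $\varphi(\zb)$ and $k\in\N$ there is $q\in\N$ with the following property.
If $T$ is a layout of width at most $k$ of a graph $G$, then some automaton on $T$ with at most $q$ states accepts exactly the valuations that satisfy $\varphi$ in $G$.
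\end{lemma}

\begin{proof}
Representing vertices by singletons, we may assume that all variables are set variables and that $\varphi$ is built using $\neg$, $\wedge$ and $\exists$ from the atoms
\[
 X\subseteq Y,\qquad X\subseteq P,\qquad |X|=1,\qquad |X|\equiv r\ (\mathrm{mod}\ p),\qquad \edge(X,Y).
\]
Here $P$ is a colour, and $\edge(X,Y)$ says that some vertex of $X$ has a neighbour in $Y$. We use induction on $\varphi$; variables that are not free in a subformula are ignored by its automaton.

For an inclusion, the state at $t$ records whether $V_t$ contains a counterexample.
For the next two atoms it records $\min(|X\cap V_t|,2)$ and $|X\cap V_t|\bmod p$, respectively.
For $\edge(X,Y)$ it records which $t$-classes meet $X$, which meet $Y$, and whether $\edge(X\cap V_t,Y\cap V_t)$ holds. After numbering the classes at each node, this takes $2\cdot4^k$ states.
The states at the children $t_1,t_2$ of $t$ determine the state at $t$, because every $t_i$-class lies within a $t$-class, and a $t_1$-class and a $t_2$-class are joined either by all possible edges or by none.

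For negation, complement $F$. For conjunction, run both automata in parallel on pairs of states.
For $\exists X\,\psi$, record the set of states that the automaton for $\psi$ reaches at $t$ over all choices of $X\cap V_t$, and accept if the set at the root meets $F$.
The choices below the two children of a node are independent, so these sets are computed by
$\lambda'_w(Z)=\{\lambda_w(Z),\lambda_w(Z\cup\{X\})\}$ and $\delta'_t(R_1,R_2)=\delta_t(R_1\times R_2)$.
In every case, the number of states is bounded in terms of $\varphi$ and $k$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We first prove a counting lemma about trees, which involves no logic. We then apply it to the automaton of Lemma~\ref{lem:automaton}.

\subsection{Trees}

Fix a finite non-empty set $Q$, and let $L=|Q|^{|Q|^2}$ be the number of operations $Q^2\to Q$.
A \emph{read-once term} over $Q$ is a binary tree in which every inner node carries such an operation, and every leaf carries either a constant from $Q$ or an \emph{input}, with no input occurring twice.
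A term with inputs $\xi_1,\ldots,\xi_n$ computes a function $Q^n\to Q$ by bottom-up evaluation.
An \emph{$m$-variant} of a term is obtained by changing the constants in at most $m$ leaves to other constants.

\begin{lemma}\label{lem:count}
Let $\tau$ be a read-once term over $Q$ with $n\geq1$ inputs, and let $m\geq 0$. Then the $m$-variants of $\tau$ compute at most $(Ln)^m$ different functions.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $m=0$ is trivial, so let $m\geq1$.
For $n=1$ there are only $|Q|^{|Q|}\leq L$ functions altogether.
For $n\geq2$, take a minimal subterm $\sigma$ with at least two inputs.
Each of its two immediate subterms has at most one input, so $\sigma$ has exactly two, say $\xi_1$ and $\xi_2$. Thus
\[
 \tau=\rho\bigl(\sigma(\xi_1,\xi_2),\xi_3,\ldots,\xi_n\bigr),
\]
where $\rho$ is the read-once term with $n-1$ inputs obtained by replacing $\sigma$ with a fresh input.
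An $m$-variant of $\tau$ either leaves $\sigma$ intact and changes at most $m$ constants of $\rho$, or alters $\sigma$ and changes at most $m-1$ constants of $\rho$.
In the second case the altered $\sigma$ computes one of the $L$ operations on $Q$.
By induction, the number of functions is at most
\[
 \bigl(L(n-1)\bigr)^m+L\cdot\bigl(L(n-1)\bigr)^{m-1}=L^m\,n\,(n-1)^{m-1}\leq(Ln)^m.\qedhere
\]
\end{proof}

\subsection{Classes of bounded cliquewidth or treewidth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (ii), replace $G$ by $I(G)$ and read $\varphi$ as a $\CMSO_1$-formula. The parameters then range over a larger set, so $S^\varphi(G)[A]$ can only grow.
In both cases, Lemma~\ref{lem:layout} now gives a layout $T$ of $G$ of bounded width.
Lemma~\ref{lem:automaton} gives an automaton $(Q,F,\lambda,\delta)$ for $\varphi$ on $T$ for which $L=|Q|^{|Q|^2}$ is bounded in terms of $\Cc$ and $\varphi$. Put $n=|A|$ and $m=|\yb|$.

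Turn $T$ into a read-once term $\tau$ by placing $\delta_t$ at every inner node $t$, an input $\xi_a$ at every leaf $a\in A$, and the constant $\lambda_w(\emptyset)$ at every leaf $w\notin A$.
For $\vb\in V(G)^{\yb}$, let $\tau_{\vb}$ be the same term with the constants $\lambda_w(\vb^{-1}(w))$ instead.
A tuple $\ub\in A^{\xb}$ takes no value outside $A$, so
\[
 G\models\varphi(\ub,\vb)\quad\Longleftrightarrow\quad
 \tau_{\vb}\text{ takes a value in $F$ on the inputs }\xi_a=\lambda_a\bigl(\ub^{-1}(a)\cup\vb^{-1}(a)\bigr).
\]
Hence the member of $S^\varphi(G)[A]$ defined by $\vb$ is determined by the family $(\vb^{-1}(a))_{a\in A}$ together with the function computed by $\tau_{\vb}$.

Consider the tuples $\vb$ that send exactly $i$ variables into $A$.
They give at most $\binom mi n^i$ different families.
For each such tuple, $\tau_{\vb}$ is an $(m-i)$-variant of $\tau$, so by Lemma~\ref{lem:count} they give at most $(Ln)^{m-i}$ different functions. Therefore
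\[
 |S^\varphi(G)[A]|\leq\sum_{i=0}^m\binom mi n^i(Ln)^{m-i}=(L+1)^{|\yb|}\cdot|A|^{|\yb|}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cou}
B.~Courcelle.
\newblock The monadic second-order logic of graphs. I. Recognizable sets of finite graphs.
\newblock \emph{Information and Computation}, 85(1):12--75, 1990.

\bibitem{CE}
B.~Courcelle and J.~Engelfriet.
\newblock \emph{Graph Structure and Monadic Second-Order Logic: A Language-Theoretic Approach}.
\newblock Cambridge University Press, 2012.

\bibitem{CMR}
B.~Courcelle, J.~A. Makowsky, and U.~Rotics.
\newblock Linear time solvable optimization problems on graphs of bounded clique-width.
\newblock \emph{Theory of Computing Systems}, 33(2):125--150, 2000.

\bibitem{GPPT}
J.~Gajarsk\'y, Mi.~Pilipczuk, W.~Przybyszewski, and Sz.~Toru\'nczyk.
\newblock Twin-width and types.
\newblock In \emph{ICALP 2022}, volume 229 of \emph{LIPIcs}, pages 123:1--123:21, 2022. arXiv:2206.08248.

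\bibitem{GT}
M.~Grohe and Gy.~Tur\'an.
\newblock Learnability and definability in trees and similar structures.
\newblock \emph{Theory of Computing Systems}, 37(1):193--220, 2004.

\bibitem{Nec}
E.~I. Nechiporuk.
\newblock On a Boolean function.
\newblock \emph{Soviet Mathematics Doklady}, 7:999--1000, 1966.

\bibitem{PP}
A.~Paszke and Mi.~Pilipczuk.
\newblock VC density of set systems definable in tree-like graphs.
\newblock In \emph{MFCS 2020}, volume 170 of \emph{LIPIcs}, pages 78:1--78:13, 2020. arXiv:2003.14177.

\bibitem{PST}
Mi.~Pilipczuk, S.~Siebertz, and Sz.~Toru\'nczyk.
\newblock On the number of types in sparse graphs.
\newblock In \emph{LICS 2018}, pages 799--808, 2018. arXiv:1705.09336.

\bibitem{Rao}
M.~Rao.
\newblock Clique-width of graphs defined by one-vertex extensions.
\newblock \emph{Discrete Mathematics}, 308(24):6157--6165, 2008.

\bibitem{Sauer}
N.~Sauer.
\newblock On the density of families of sets.
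\newblock \emph{Journal of Combinatorial Theory, Series A}, 13(1):145--147, 1972.

\bibitem{Shelah}
S.~Shelah.
\newblock A combinatorial problem; stability and order for models and theories in infinitary languages.
\newblock \emph{Pacific Journal of Mathematics}, 41(1):247--261, 1972.

\bibitem{TW}
J.~W. Thatcher and J.~B. Wright.
\newblock Generalized finite automata theory with an application to a decision problem of second-order logic.
\newblock \emph{Mathematical Systems Theory}, 2(1):57--81, 1968.

\end{thebibliography}

\end{document}
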